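# The arithmetic Picard–Lefschetz formula for wild singularities and arbitrary smoothings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuang proved an arithmetic Picard–Lefschetz formula for the degenerations $\sum a_ix_i^{k_i}+u\pi^v=0$, assuming that the fraction field has characteristic zero and that all $k_i$ are invertible. We prove a recursive formula for every smoothing of every semi-quasi-homogeneous hypersurface singularity, over any henselian discrete valuation ring and with no tameness hypothesis. It becomes a closed formula for all diagonal degenerations with isolated singularity, and for all smoothings of ADE singularities in every dimension when the residue characteristic is not 2. In the diagonal case we determine the whole Galois representation, including wild inertia.

## 1. Introduction

### 1.1. The problem

Let $R$ be a henselian discrete valuation ring with fraction field $K$ and residue field $k$ of characteristic $p\ge0$. Fix an algebraic closure $\bar K$, with valuation ring $\bar R$, maximal ideal $\bar{\mathfrak m}$ and residue field $\bar k$. Normalize the valuation by $v(K^\times)=\mathbb Z$. Let $G\supset I\supset I_w$ be the Galois, inertia and wild inertia groups. Fix $\ell\ne p$, put $\Lambda=\bar{\mathbb Q}_\ell$, and let $t_\ell:I\to\mathbb Z_\ell(1)$ be the Kummer character of a uniformizer.

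Let $X/R$ be flat of finite type and of relative dimension $n\ge1$, with smooth generic fibre. Let $o$ be an isolated singular point of the special fibre. We assume that, étale locally at $o$, the scheme $X$ is a hypersurface $F=0$ with $F\in R\{x_0,\dots,x_n\}$. Braces denote henselization at the closed origin. Write $\Psi=R\Psi\Lambda$ and
$$V=V_o=H^n_{\{o\}}(X_{\bar k},\Psi),\qquad W=W_o=H^n(\Psi_o).$$
There is a natural map $j:V\to W$, and there are variation maps $\operatorname{Var}_o(\sigma):W\to V$ for $\sigma\in I$.

Suppose $X$ is proper and smooth outside finitely many such points. Then $I$ acts trivially on $H^i(X_{\bar K},\Lambda)$ for $i\neq n$, and on $H^n$ one has [SGA7, XIII 2.4]
$$\sigma-1=\sum_o\iota_o\circ\operatorname{Var}_o(\sigma)\circ\operatorname{can}_o .\tag{1}$$
Here $\operatorname{can}_o$ restricts to the stalk and $\iota_o$ forgets supports. The Picard–Lefschetz problem is to compute these local data.

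### 1.2. Previous results

- Deligne [SGA7, XV] treated ordinary quadratic singularities in all characteristics.
- Illusie [I2] gave an algebraic proof, and treated homogeneous singularities that admit a semistable reduction with two branches.
- Azouri and Jacobsen [AJ] gave a motivic version for quasi-homogeneous singularities over a field. They require a regular total space, degree prime to $p$, and pairwise coprime weights dividing the degree.
- Chuang [Ch, Theorem 1.1], building on Pham [Ph], treated $\sum a_ix_i^{k_i}+u\pi^v=0$ when $\operatorname{char}K=0$ and all $k_i$ are invertible in $R$. There inertia acts tamely, and Frobenius traces are computed on $V^I$.
- Kountouridis [Ko] described the monodromy of smoothings of rational double points of surfaces by Weyl groups, in mixed characteristic with $p>5$.
- For hyperelliptic and superelliptic curves, the Galois representation is described by clusters of roots [DDMM, PV].

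### 1.3. Frames, tails and trees

A *germ* is an element $F\in\mathcal O=\bar R\{x_0,\dots,x_n\}$ whose zero scheme is flat over $\bar R$ and fails to be smooth exactly at the closed point. In this subsection $n=0$ is allowed.

A *frame* for $F$ consists of coordinates $x_i$ of $\mathcal O$, positive integers $w_i$ and $d$, and an element $0\neq\varpi\in\bar{\mathfrak m}$. Writing $F=\sum c_\alpha x^\alpha$ and $w\alpha=\sum w_i\alpha_i$, we require:

- **(F1)** $c_\alpha\in\varpi^{d-w\alpha}\bar R$ whenever $w\alpha<d$.
- **(F2)** The polynomial $f_d=\sum_{w\alpha=d}\bar c_\alpha y^\alpha$ and its partial derivatives have no common zero outside the origin.

A frame exists exactly when the reduction $\bar F$ is *semi-quasi-homogeneous*, meaning that in some coordinates it is such an $f_d$ plus terms of higher weight. Indeed, lift those coordinates and take $v(\varpi)$ small. Thus there is no condition on the smoothing, and $p$ may divide $d$ and the $w_i$.

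Put $\lambda=v(\varpi)$. Let $\mathcal Y$ be the model
$$\varpi^{-d}F(\varpi^{w_0}y_0,\dots,\varpi^{w_n}y_n)=0.$$
Its special fibre is the *tail*
$$Y=\{f=0\}\subset\mathbb A^{n+1}_{\bar k},\qquad f=\sum_{w\alpha\le d}\overline{c_\alpha\varpi^{w\alpha-d}}\;y^\alpha .$$
Homogenizing $f$ with a variable $u$ of weight 1 gives a hypersurface $E\subset\mathbb P(w,1)$. Its boundary is $D=E\setminus Y=\{f_d=0\}\subset\mathbb P(w)$.

The germs of $\mathcal Y$ at the singular points of $Y$ are the *children* of the frame. A *tree* for $F$ is a finite rooted tree obtained by choosing a frame for $F$, then a frame for each child, and so on until the tails are smooth. Each vertex $\nu$ carries data $\lambda_\nu,Y_\nu,D_\nu$.

A frame defines the valuation $\omega(\sum b_\alpha x^\alpha)=\min(v(b_\alpha)+\lambda w\alpha)$ on $\mathcal O$. A *symmetry* is an automorphism of $\mathcal O$ that preserves the ideal $(F)$ and acts on $\bar R$ through $G$. If it preserves $\omega$, then it acts on $\mathcal Y$, $E$ and $D$, as the construction in §3 shows. A tree is *stable* under a group of symmetries if the group preserves $\omega$ and, recursively, permutes the children together with their weights and valuations.

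### 1.4. Results

Let $\Psi_{\mathcal Y}$ be the nearby cycles of $\mathcal Y$. There are a residue map and a boundary map
$$\operatorname{Res}:H^n(Y,\Psi_{\mathcal Y})\to H^{n-1}(D)(-1),\qquad\partial:H^{n-1}(D)\to H^n_c(Y,\Psi_{\mathcal Y}).$$
The residue is normalized by the Kummer class of $u$, and its sign is fixed in §2.

**Theorem A (arbitrary smoothings).** Choose any frame for a germ with $n\ge1$. The tail has a finite set $\Sigma$ of singular points, and
$$V\cong H^n_c(Y,\Psi_{\mathcal Y}),\qquad W\cong H^n(Y,\Psi_{\mathcal Y}).$$
These isomorphisms identify $j$ with forgetting supports, and they are equivariant for the symmetries preserving $\omega$. For $\sigma$ in an open subgroup of $I$,
$$\operatorname{Var}_o(\sigma)=\lambda\,t_\ell(\sigma)\,\partial\circ\operatorname{Res}+\sum_{\nu\in\Sigma}\iota_\nu\circ\operatorname{Var}_\nu(\sigma)\circ\operatorname{can}_\nu .\tag{2}$$

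Given a tree, compose the maps $\operatorname{can}$ and $\iota$ along the path from the root to $\nu$. This gives maps $\operatorname{Res}_\nu:W\to H^{n-1}(D_\nu)(-1)$ and $\partial_\nu:H^{n-1}(D_\nu)\to V$. Define
$$\operatorname{var}=\sum_\nu\lambda_\nu\,\partial_\nu\circ\operatorname{Res}_\nu:W\to V(-1).$$
Let $N$ act on $V$ as $\operatorname{var}\circ j$ and on $W$ as $j\circ\operatorname{var}$.

**Theorem B (closed formula).** Suppose that the germ $F\in R\{x\}$ has a tree.

1. The formula $\rho(\sigma)=\sigma(1-t_\ell(\sigma)N)$ defines actions of $I$ on $V$ and $W$ with finite image. The map $j$ is an isomorphism between the sums of their nontrivial isotypic parts. For every $\sigma\in I$,
$$\operatorname{Var}_o(\sigma)=j^{-1}(\rho(\sigma)-1)+t_\ell(\sigma)\,\rho(\sigma)\circ\operatorname{var}.\tag{3}$$

2. If $X$ is as in (1) and each singular point has a tree, the monodromy operator on $H^n(X_{\bar K},\Lambda)$ is $\sum_o\iota_o\operatorname{var}_o\operatorname{can}_o$. Its square is zero.

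3. Suppose the tree is $G$-stable. Put $\mathbf Y=\coprod_\nu Y_\nu^{\rm sm}$ and $\mathbf D=\coprod_{\nu\ne o}D_\nu$. In the Grothendieck group of $G$-modules,
$$(-1)^n[V]+[\Lambda(-n)]=[R\Gamma_c(\mathbf Y)]+(1-[\Lambda(-1)])\,[R\Gamma(\mathbf D)].\tag{4}$$
If $k$ is finite and $\sigma\in G$ acts on $\bar k$ by $c\mapsto c^Q$ with $Q>1$, then
$$(-1)^n\operatorname{Tr}(\sigma^{-1}\mid V)=\#\mathbf Y(\bar k)^\sigma-(Q-1)\,\#\mathbf D(\bar k)^\sigma-Q^n .$$

In the next theorem, $g\in R[z]$ is any weighted homogeneous polynomial whose reduction has the origin as its only critical point.

**Theorem C (existence of trees).** A germ $F$ defined over $R$ has a $G$-stable tree in each of the following cases.

**(a)** $\bar F$ is semi-quasi-homogeneous in the given coordinates, $p\nmid d$, $c_0\neq0$, and $v(c_\alpha)>(1-w\alpha/d)\,v(c_0)$ for $0<w\alpha<d$. The last two conditions are automatic if $X$ is regular at $o$. The tree has one vertex, with tail $f_d+1=0$.

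**(b)** $F=P(x_0)+g(z)$, with $P$ arbitrary. Let $\mathcal R$ be the set of roots of $P$ in $\bar{\mathfrak m}$, and define $\mu(g)$ by $\chi_c(\{\bar g=1\})=1+(-1)^{n-1}\mu(g)$. Then, moreover,
$$V|_{I_w}\cong(\Lambda[\mathcal R]/\Lambda)^{\oplus\mu(g)}.\tag{5}$$

**(c)** $F=F_0(x_0,x_1)+g(z)$, where $F_0$ is any smoothing of a plane curve singularity of type ADE. For $p\ne2$, this covers every smoothing of every ADE hypersurface singularity, in every dimension.

Theorem D in §7 makes these results explicit for diagonal equations. It removes both characteristic hypotheses from Chuang's theorem, and it computes Frobenius on all of $V$. The conclusion changes when the hypotheses are removed. For example, take $x_0^p+z_1^{k_1}+\dots+z_n^{k_n}+p=0$ over $\mathbb Z_p$, with $p\nmid k_i$. The Eisenstein polynomial $x^p+p$ has discriminant exponent $2p-1$, so (5) gives
$$\operatorname{Sw}V=p\prod_{i\ge1}(k_i-1)>0 .$$

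We do not claim that every semi-quasi-homogeneous germ has a tree, since its children need not be semi-quasi-homogeneous. Theorem A holds regardless.

**Credit for methods.** Blowing up to reduce to two branches is Illusie's method [I2]. For a smooth tail, (2) has the form found in [I2, AJ]. Tails are familiar over $\mathbb C$ [Ha, KL]. We use the $\mathbb G_m$-presentation of weighted blow-ups [Wł], and Galois actions on special fibres as in [DDM]. Artin–Schreier reductions of Fermat curves appear in [CM]. The new points are the treatment of singular tails and of weights divisible by $p$, the construction of canonical trees, and the wild computations in all dimensions.

## 2. Preliminaries

Nearby cycles commute with proper direct image and smooth pullback, and they are unchanged by finite extension of $K$. On $\Psi$, the endomorphism $\sigma-1$ factors through the vanishing cycles $\Phi$ by the variation [SGA7, XIII].

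When the generic fibre is smooth of dimension $n$, the complex $\mathcal P=\Psi[n]$ is perverse, and it is self-dual up to twist [I1, §4]. At an isolated hypersurface singularity, $\Phi$ is concentrated in degree $n$ [I3, 2.10]. Consequently $W\cong V^\vee(-n)$. Also, $R\Gamma_{\{o\}}\Psi$ has cohomology $V$ in degree $n$, $\Lambda(-n)$ in degree $2n$, and none in other degrees.

Shrink $X$ so that $o$ is its only non-smooth point, and view $V$ and $W$ as skyscraper sheaves. For $\phi:W\to V$, let $\hat\phi$ be the composite $\mathcal P\to W\to V\to\mathcal P$. Then $\widehat{\operatorname{Var}_o(\sigma)}=\sigma-1$ and $\hat\phi\,\hat\phi'=\widehat{\phi j\phi'}$.

**Lemma 1.** The map $\phi\mapsto\hat\phi$ is injective. If an endomorphism of $\Psi$ factors through a complex $C$ supported at $o$, then it equals $\hat\phi$, where $\phi$ is the induced map $W\to H^n(C)\to V$.

*Proof.* By [BBD, 1.4.17], $W$ is the largest quotient of $\mathcal P$ supported at $o$, and $V$ is the largest such subobject. This gives injectivity.

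Now split $C=\bigoplus_a H^a(C)[-a]$. By perversity, $\Psi_o$ lies in degrees $\le n$ and $R\Gamma_{\{o\}}\Psi$ lies in degrees $\ge n$. So only the summand $a=n$ contributes. ∎

We use the classical Picard–Lefschetz formula only for a node. Let $K'/K$ be finite, with valuation ring $R'\ni\varpi$, and put
$$B=\operatorname{Spec}R'[s,u]/(su-\varpi).$$
Let $0$ be the node. In the geometric special fibre, let $h$ be the inclusion of $\{s=0,\ u\ne0\}$ in $\{s=0\}$.

The stalk of $\Psi_B$ at $0$ has cohomology $\Lambda$ in degree 0 and $\Lambda(-1)$ in degree 1. The latter is trivialized by the Kummer class of $u$. Hence $\Psi_B|_{\{s=0\}}=Rh_*\Lambda$, and we obtain maps
$$\epsilon_B:\Psi_B\to\Lambda_0(-1)[-1],\qquad\delta_B:\Lambda_0[-1]\to h_!\Lambda\to\Psi_B .$$
By [SGA7, XV 3.3], for $\sigma$ in the inertia group of $K'$,
$$\sigma-1=v(\varpi)\,t_\ell(\sigma)\;\delta_B\circ\epsilon_B\tag{6}$$
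up to a universal sign that depends on conventions. We absorb this sign into $\epsilon_B$ and into all residue maps.

## 3. Proof of Theorem A

Choose a finite extension $K'$ over which the germ and the frame are defined, and which contains the $w_i$-th roots of unity. We may assume that $X=\{F=0\}\subset M$, where $M$ is affine and étale over $\mathbb A^{n+1}_{R'}$. We may also assume that $o$ is the only point above the closed origin, and that $X\setminus\{o\}$ is smooth over $R'$.

**Step 1: the weighted blow-up.** Consider the graded ring
$$\mathcal A=\mathcal O(M)[y,s,u]/(x_i-s^{w_i}y_i,\ su-\varpi),\qquad\deg y_i=w_i,\quad\deg u=1,\quad\deg s=-1 .$$
Its part of degree $a$ is $s^{-a}\mathfrak a_a$, where $\mathfrak a_a$ is generated by the elements $\varpi^cx^\alpha$ with $c+w\alpha\ge a$. This is checked on monomials for affine space, and it follows for $M$ by flatness. We have $\mathfrak a_a\mathcal O=\{\omega\ge a\lambda\}$. Hence, after base change to $\mathcal O$, all the constructions below are equivariant for symmetries preserving $\omega$.

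By (F1), $F=s^dF^+$ with $F^+\in\mathcal A$ of degree $d$. Put
$$\tilde X=\operatorname{Proj}\,(\mathcal A/F^+)_{\ge0},\qquad Z=\operatorname{Spec}(\mathcal A/F^+)\setminus\{y=u=0\}.$$
Let $q:Z\to\tilde X$ be the $\mathbb G_m$-quotient, and let $b:\tilde X\to X$ be the natural proper map. We have
$$Z\cap\{s\ne0\}=(X\setminus\{o\})\times\mathbb G_m,\qquad Z\cap\{u\ne0\}=\mathcal Y\times\mathbb G_m .$$
Modulo $s$ and the maximal ideal of $R'$, the function $F^+$ is the homogenization of $f$. So $b$ is an isomorphism away from $o$, its geometric fibre over $o$ is $E$ up to nilpotents, and $\mathcal Y$ is open in $\tilde X$.

The scheme $\operatorname{Spec}\mathcal A$ is smooth over $B$. Its fibre over the node is affine space, on which $F^+$ restricts to $f_d$. By (F2), the map $Z\to B$ is therefore smooth on a neighbourhood $Z^\circ$ of $q^{-1}(D)$, which we may take to be $\mathbb G_m$-stable.

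In particular $Y$ is smooth near $D$. Its singular locus is thus both proper and affine, hence finite. Enlarge $K'$ so that the singular points are rational.

**Step 2: nearby cycles along $D$.** Write $\tilde\Psi=\Psi_{\tilde X}$. Let $h:Y\to E$, $h':q^{-1}Y\to q^{-1}E$ and $i:D\to E$ be the inclusions. We claim that the base change maps
$$q^*\tilde\Psi\to\Psi_Z,\qquad q^*Rh_*\Lambda\to Rh'_*\Lambda\tag{7}$$
are isomorphisms. Away from $D$, the map $q$ is a $\mathbb G_m$-torsor and smooth base change applies. Along $D$ the stabilizers can be non-reduced, so we argue directly.

Let $\xi$ be a $\bar k$-point of $q^{-1}(D)$. After translating by $\mathbb G_m(\bar R)$, we may assume that $y_a(\xi)=1$ for some $a$. Put $Z_a=Z\cap\{y_a=1\}$. The restriction
$$q_a:Z_a\to\tilde X\cap\{y_a\ne0\}$$
is the quotient by the group scheme $\mu_{w_a}$, so it is finite. The abstract group $\Gamma=\mu_{w_a}(R')$ acts transitively on its geometric fibres. This holds even if $p\mid w_a$, because $T^{w_a}-1$ splits over $R'$. Therefore $\Lambda=(q_{a*}\Lambda)^\Gamma$.

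Taking $\Gamma$-invariants is exact, and nearby cycles commute with $q_{a*}$. It follows that
$$H^*(\tilde\Psi_{q(\xi)})=H^*(\Psi_{Z_a,\xi})^{\Gamma_\xi}\subset H^*(\Psi_{Z_a,\xi}).$$
This inclusion factors through $H^*(\Psi_{Z,\xi})$, since $Z_a\subset Z$. So the first map in (7) is injective on stalk cohomology. The same argument applies to the second map.

Since $Z^\circ\to B$ is smooth, both target stalks are spanned by $1$ and the Kummer class of $u$. The function $u^{w_a}/y_a$ descends to $\tilde X\cap\{y_a\neq0\}$, where it is invertible on the generic fibre and on $Y$. Its Kummer class pulls back at $\xi$ to $w_a$ times that of $u$. This proves surjectivity, and hence the claim.

Comparing with $B$ now gives
$$i^*h_*\Lambda=\Lambda_D,\qquad R^1h_*\Lambda=\Lambda_D(-1),\qquad R^{\ge2}h_*\Lambda=0,\qquad\tilde\Psi|_E=Rh_*\Psi_{\mathcal Y}.\tag{8}$$
The generator of $R^1h_*\Lambda(1)$ is locally $1/w_a$ times the Kummer class of $u^{w_a}/y_a$. These local sections glue because they agree after applying $q^*$.

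Let $i_E$ be the inclusion of $E$ in the geometric special fibre. The self-duality of $\tilde\Psi$ turns the last equality of (8) into
$$i_E^!\tilde\Psi=h_!\Psi_{\mathcal Y}.\tag{9}$$
Since $\Psi=Rb_*\tilde\Psi$, we obtain
$$\Psi_o=R\Gamma(Y,\Psi_{\mathcal Y}),\qquad R\Gamma_{\{o\}}\Psi=R\Gamma_c(Y,\Psi_{\mathcal Y}).\tag{10}$$
The map $i_E^!\tilde\Psi\to i_E^*\tilde\Psi$ is the identity over $Y$, so $j$ is the map forgetting supports.

**Step 3: the variation on $\tilde X$.** By (8) and (9) there are maps
$$\epsilon:\tilde\Psi\to\Lambda_D(-1)[-1],\qquad\delta:\Lambda_D[-1]\to h_!\Lambda\to h_!\Psi_{\mathcal Y}\to\tilde\Psi .$$
By definition, $\operatorname{Res}$ and $\partial$ are the maps that they induce in degree $n$.

The vanishing cycles of $\tilde X$ split according to their disjoint supports:
$$\tilde\Phi=\Lambda_D(-1)[-1]\ \oplus\ \bigoplus_{\nu\in\Sigma}W_\nu[-n].$$
On $W_\nu[-n]$, the variation $\tilde\Phi\to\tilde\Psi$ is given by $\operatorname{Var}_\nu(\sigma)$. For the first summand, (9) and the triangle $h_!\to Rh_*\to i_*i^*Rh_*$ give
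$$\operatorname{Hom}(\Lambda_D[-1],\tilde\Psi)=\operatorname{Hom}(\Lambda_D,i^*Rh_*\Lambda)=H^0(D,\Lambda),$$
and $\delta$ generates this $H^0(D,\Lambda)$-module. So the contribution of $D$ to $\sigma-1$ is $\delta\circ c\circ\epsilon$ for some $c\in H^0(D,\Lambda(1))$.

Pull back to $Z^\circ$ using (7). There $\sigma-1$, $\epsilon$ and $\delta$ are the smooth pullbacks of $\sigma-1$, $\epsilon_B$ and $\delta_B$. Up to shift, $\epsilon_B$ is an epimorphism and $\delta_B$ is a monomorphism of perverse sheaves. Smooth pullback preserves these properties. Hence (6) forces $c=\lambda t_\ell(\sigma)$.

**Step 4: conclusion.** Apply $Rb_*$. Each summand of $\sigma-1$ found in Step 3 now factors through a complex supported at $o$, namely $R\Gamma(D)(-1)[-1]$ or $W_\nu[-n]$. Lemma 1 gives (2). ∎

## 4. Proof of Theorem B

Apply (2) inductively over the tree. We get $\operatorname{Var}_o(\sigma)=t_\ell(\sigma)\operatorname{var}$ on an open normal subgroup $I'\subset I$.

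Put $\mathcal N=\widehat{\operatorname{var}}$, so that $\sigma\in I'$ acts on $\mathcal P$ as $1+t_\ell(\sigma)\mathcal N$. Choose $\sigma\in I'$ with $t_\ell(\sigma)\ne0$. Comparing the formulas for $\sigma$ and $\sigma^2$ gives $\mathcal N^2=0$. Conjugating $\sigma$ shows that $\mathcal N$ commutes with $I$.

Thus $\rho(\sigma)=\sigma(1-t_\ell(\sigma)\mathcal N)$ is an action of the finite group $I/I'$ on $\mathcal P$. Write $\mathcal P=\mathcal P^\rho\oplus\mathcal P'$ for the decomposition into invariants and their complement. The action is trivial away from $o$, so $\mathcal P'$ is supported at $o$. Hence $j$ is an isomorphism on the corresponding summands. Applying Lemma 1 to
$$\sigma-1=(\rho(\sigma)-1)+t_\ell(\sigma)\rho(\sigma)\mathcal N$$
proves part 1.

By Lemma 1, $\mathcal N^2=0$ means that $\operatorname{var}\circ j\circ\operatorname{var}=0$. The composite $\operatorname{can}_{o'}\iota_o$ is $j$ for $o'=o$ and zero otherwise. Together with (1), this proves part 2.

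For part 3, formulas (8) and (10) give at each vertex $\nu$
$$[R\Gamma_{\{\nu\}}\Psi]=[R\Gamma_c(Y_\nu^{\rm sm})]+\Big[\bigoplus_{\nu'\text{ child of }\nu}\Psi_{\nu'}\Big],$$
$$[\Psi_\nu]=[R\Gamma_{\{\nu\}}\Psi]+(1-[\Lambda(-1)])\,[R\Gamma(D_\nu)].$$
Both identities are equivariant for the stabilizer of $\nu$. Inducing to $G$ and summing over the orbits of vertices yields (4).

Finally, suppose $k$ is finite. Some power of $\sigma$ acts on $\mathbf Y$ and $\mathbf D$ as the Frobenius of a model over a finite field. By Galois descent, $\sigma$ is the arithmetic Frobenius of an $\mathbb F_Q$-form of these schemes. The Grothendieck trace formula gives the last assertion. ∎

## 5. Proof of Theorem C (a) and (b)

For (a), take $\varpi^d=c_0$. The tail is $f_d+1=0$, which is smooth by Euler's identity. The valuation $\omega$ is $G$-invariant because the coordinates are defined over $R$.

**Lemma 2 (suspension).** A stable tree for $F_0(x)$ gives a stable tree for $F_0(x)+g(z)$ with the same vertices. Each tail $f(y)=0$ is replaced by $f(y)+\bar g(z)=0$.

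*Proof.* Let $g$ have degree $d_g$. Given a frame for $F_0$ of degree $d$, multiply its weights by $d_g$, multiply the weights of $z$ by $d$, and replace $\varpi$ by a $d_g$-th root. Since $\bar g$ is critical only at $0$, this is a frame for $F_0+g$.

The singular points of the new tail are the points $(\nu,0)$ with $\nu$ singular on $f=0$. Rescaling leaves $g$ unchanged, so each child is again of the form $F_\nu+g$, and we iterate. At each stage the symmetries multiply the rescaled $z_i$ by units of $\bar R$. Hence stability is preserved. ∎

**The tree in case (b).** A germ $P$ in one variable is a unit times $\prod_{\theta\in\mathcal R}(x_0-\theta)$, with distinct roots and $\#\mathcal R\geq 2$. Choose a root $\theta$. Take the coordinate $x_0-\theta$, with
$$w_0=1,\qquad d=\#\mathcal R,\qquad\lambda=\min_{\theta'\in\mathcal R}v(\theta'-\theta).$$
Then $\omega$ is the Gauss valuation of the smallest disc containing $\mathcal R$, so it is canonical. The tail polynomial has at least two distinct zeros, so each child has fewer roots. Iterating gives a stable tree, which is the cluster picture of [DDMM]. Now apply Lemma 2.

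**Proof of (5).** Let $\varphi\in\bar k[y]$ be nonzero, with $e$ distinct zeros. We first show that
$$\chi_c\{\varphi(y)+\bar g(z)=0\}=1+(-1)^n\mu(g)(e-1).\tag{11}$$
Over each zero of $\varphi$ the fibre is a weighted cone, which has $\chi_c=1$. Over $\{\varphi\ne0\}$, extracting a $d_g$-th root of $-\varphi$ turns the family into a product with $\{\bar g=1\}$. Up to a universal homeomorphism, this base change is an étale Kummer cover of degree prime to $p$, and such a cover multiplies $\chi_c$ by its degree. So the left side of (11) is $e+(1-e)\chi_c\{\bar g=1\}$, as required.

Let $\sigma\in I_w$ fix the vertex $\nu$, whose tail is $\varphi_\nu(y)+\bar g(z)=0$. We have $\sigma(c)/c\equiv1\pmod{\bar{\mathfrak m}}$ for all $c\in\bar K^\times$. Hence $\sigma$ acts on the tail by $(y,z)\mapsto(y+b,z)$ for some $b\in\bar k$. Let $e_\nu$ be the number of zeros of $\varphi_\nu$ fixed by $\sigma$. We claim that
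$$\operatorname{Tr}(\sigma\mid R\Gamma_c(Y_\nu))=1+(-1)^n\mu(g)(e_\nu-1).$$

If $b=0$, this is (11). If $b\ne0$, then $\sigma$ has order $p$ on $Y_\nu$ and $e_\nu=0$. The traces of its nontrivial powers are Galois-conjugate integers [DL, 3.3], so they are equal. Their common value is therefore
$$\frac{p\,\chi_c(Y_\nu/\sigma)-\chi_c(Y_\nu)}{p-1}.$$
The quotient $Y_\nu/\sigma$ has the form (11) in the variable $y^p-b^{p-1}y$, with $1/p$ as many zeros. So the value is $1-(-1)^n\mu(g)$, which proves the claim.

Now take the trace of $\sigma$ in (4). The term containing $\mathbf D$ vanishes, because $\sigma$ acts trivially on $\Lambda(-1)$. Each fixed vertex other than the root is a fixed singular point of exactly one tail. We obtain
$$\operatorname{Tr}(\sigma\mid V)=\mu(g)\sum_{\sigma\nu=\nu}(e_\nu-1).$$
A fixed zero of $\varphi_\nu$ is a fixed child if it is a multiple zero, and corresponds to a fixed root of $P$ if it is simple. So the sum equals $\#\mathcal R^\sigma-1$. Since $I_w$ acts through a finite quotient, this equality of characters proves (5). ∎

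## 6. Proof of Theorem C (c)

A plane curve germ over $\bar k$ has *type ADE* if it is semi-quasi-homogeneous with one of the following systems of weights. In two variables, (F2) says that $f_d$ is reduced.

| Type | $(w_0,w_1;d)$ |
|---|---|
| $A_m$, $m\ge1$ | $(m+1,\,2;\ 2m+2)$ |
| $D_m$, $m\ge4$ | $(m-2,\,2;\ 2m-2)$ |
| $E_6$, $E_7$, $E_8$ | $(4,3;12)$, $(3,2;9)$, $(5,3;15)$ |

These are the simple plane curve singularities, in every characteristic [GK]. We use two standard facts.

- A reduced double point has type $A$. A reduced triple point whose tangent cone is not a triple line has type $D$.
- The type and the weight filtration are intrinsic. For $A_1$, the filtration is given by multiplicity. In the other cases, the toric blow-ups extracting the weighted divisor form the minimal embedded resolution. That divisor is the only exceptional curve meeting three other components of the total transform.

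Fix a type. Let $U$ be the group of substitutions
$$y_0\mapsto y_0+\sum_{aw_1<w_0}b_ay_1^a,\qquad y_1\mapsto y_1+b .$$
A *filtered automorphism* is a composite of an element of $U$ and a weighted homogeneous automorphism. Call a tail $f$ *conical* if some filtered automorphism makes it homogeneous. Equivalently, $f\in f_d\circ U(\bar k)$.

**Lemma 3.** The stabilizer of $f_d$ in $U(\bar k)$ is trivial.

*Proof.* An element of the stabilizer fixes the unique singular point of $f_d=0$, so $b=0$. Then $\sum b_ay_1^a$ is a difference of two roots of $f_d$, viewed as a polynomial in $y_0$. Such a difference is a constant times $y_1^{w_0/w_1}$. Since $a<w_0/w_1$, all $b_a$ vanish. ∎

**Lemma 4.** A two-variable germ $F$ with $\bar F$ of type ADE has a frame, with the weights above, whose tail is not conical.

*Proof.* Grade the coordinate ring of $U$ by $\deg b_a=w_0-aw_1$ and $\deg b=w_1$. Let $S$ be the space of polynomials of weight $<d$, and give the coefficient of $y^\alpha$ the degree $d-w\alpha$. The map
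$$\kappa:U\to S,\qquad\phi\mapsto f_d\circ\phi-f_d$$
is homogeneous. By Lemma 3, it vanishes only at the identity.

Let $e=\dim U$. Choose homogeneous polynomials $\bar H_1,\dots,\bar H_e$ of positive degree on $S$ whose only common zero on the closure of $\kappa(U)$ is $0$. Then the $\bar H_l\circ\kappa$ form a system of parameters on $U$. Lift the $\bar H_l$ to homogeneous polynomials $H_l$. Choose a finite extension, with valuation ring $R'$, over which $F$, the $H_l$ and lifts of the weighted coordinates are defined.

Let $c(\phi)$ be the part of weight $<d$ of $F\circ\phi$. Its coefficients lie in $R'\{b,b_a\}$. Modulo the maximal ideal of $R'$, the function $H_l(c(\phi))$ has initial form $\bar H_l\circ\kappa$, because the higher terms of $\bar F$ contribute in higher degree.

Therefore the functions $H_l(c(\phi))$, together with a uniformizer, form a system of parameters in the regular local ring $R'\{b,b_a\}$. The quotient by the $H_l(c(\phi))$ is thus nonzero, finite and flat over $R'$, so it has an $\bar R$-point. This point gives coordinates, with unchanged reduction, in which the coefficients $c=(c_\alpha)_{w\alpha<d}$ of $F$ satisfy $H_l(c)=0$ for all $l$.

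These $c_\alpha$ lie in $\bar{\mathfrak m}$. They are not all zero, since they include the constant and linear coefficients and the generic fibre is smooth. Take
$$\lambda=\min_{w\alpha<d}\frac{v(c_\alpha)}{d-w\alpha}.$$
Then $f-f_d\neq0$, and $\bar H_l(f-f_d)=0$ for all $l$ by homogeneity. Hence $f-f_d\notin\kappa(U)$. ∎

**Lemma 5.** All frames as in Lemma 4 define the same valuation $\omega$.

*Proof.* Take two such frames, with coordinates $x$ and $x'$ and with $\lambda\le\lambda'$. Write $x'_i=\sum b_{i\alpha}x^\alpha$. The weight filtration of the special fibre is intrinsic. So $b_{i\alpha}\in\bar{\mathfrak m}$ for $w\alpha<w_i$, and the terms of weight $w_i$ reduce to a homogeneous automorphism. Put
$$\lambda_0=\min\Big(\lambda,\ \min_{i,\ w\alpha<w_i}\frac{v(b_{i\alpha})}{w_i-w\alpha}\Big)>0 .$$
Rescale both coordinate systems using one element of valuation $\lambda_0$. The change of coordinates then reduces to a filtered automorphism identifying the two resulting tails.

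If $\lambda_0<\lambda$, both of these tails are homogeneous while the automorphism is not. This contradicts Lemma 3, so $\lambda_0=\lambda$. If $\lambda<\lambda'$, the second of these tails is homogeneous, so the first frame has a conical tail. Hence $\lambda_0=\lambda=\lambda'$.

It follows that $\omega(x'_i)\ge\lambda w_i$, so $\omega\ge\omega'$. By symmetry, $\omega=\omega'$. ∎

Well-order the types by $A_1<A_2<\dots<D_4<D_5<\dots<E_6<E_7<E_8$.

**Lemma 6.** Every singular point of a non-conical tail has a strictly smaller ADE type.

*Proof.* The tail is reduced because $f_d$ is. Translate the singular point to the origin.

We begin with an observation. Let $C=y_0^2+\alpha(y_1)y_0+\beta(y_1)$ be singular at the origin, of degree $2M$ for the weights $(M,2)$, with reduced leading form. Put
$$e=\min(2\operatorname{ord}\alpha,\operatorname{ord}\beta)\le M.$$
If $e=M$, then $C$ is homogeneous. Suppose $e<M$ and the initial form for the weights $(e,2)$ is not reduced. Then that form is $(y_0+cy_1^{e/2})^2$, and the weight-lowering substitution $y_0\mapsto y_0-cy_1^{e/2}$ increases $e$. After finitely many such substitutions, either $C$ is homogeneous, or $e<M$ and the initial form is reduced. In the second case $C$ has type $A_{e-1}$ and $y_1C$ has type $D_{e+2}$.

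*Type $A_m$.* For $m=1$, a singular tail is conical. For $m>1$, the polynomial $f$ is a scalar multiple of some $C$ with $M=m+1$, and the observation applies.

In the remaining cases a double point has type $A$, which is smaller. So assume the multiplicity is at least 3.

*Type $D_m$.* For $m=4$, the polynomial $f$ is then homogeneous. For $m>4$, the monomial $y_0^3$ has weight $>d$, and $y_0^2y_1$ occurs because $f_d$ is reduced. So $f$ is a scalar multiple of $y_1C$ with $M=m-2$, and the observation applies.

*Type $E$.* The monomial $y_0^3$ occurs. If the cubic part of $f$ is not a cube, the point has type $D$. Otherwise a substitution $y_0\mapsto y_0+cy_1$, which lies in $U$, makes the cubic part a multiple of $y_0^3$. The possible remaining terms of weight $<d$ are:

- none for $E_6$;
- $\alpha y_1^4$ for $E_7$;
- $\alpha y_1^4+\beta y_0y_1^3$ for $E_8$.

If $\alpha\ne0$, the point has type $E_6$. If $\alpha=0$ and $\beta\neq0$, it has type $E_7$. Otherwise $f$ is conical. ∎

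Apply Lemma 4 repeatedly. By Lemma 6, the resulting tree is finite. By Lemma 5, it is stable under all symmetries, since a semilinear isomorphism of germs carries non-conical frames to non-conical frames. Lemma 2 then gives the first assertion of (c).

Finally, let $p\ne2$, and let $\bar F$ be an ADE singularity in $n+1$ variables. Its Hessian has rank at least $n-1$, so it is nondegenerate on some $k$-rational subspace of that dimension. The Morse lemma with parameters, over the henselian ring $R$, gives
$$F=F_0(x_0,x_1)+\sum a_iz_i^2,\qquad a_i\in R^\times .$$
The residual germ $\bar F_0$ is a simple curve singularity [GK]. This completes the proof of Theorem C. ∎

## 7. All diagonal singularities

Let
$$F=a_0x_0^{k_0}+g(z)+t,\qquad g=\sum_{i=1}^na_iz_i^{k_i},$$
with $a_i\in R^\times$, $k_i\ge2$, and $t\in R$ a nonzero non-unit. The singularity is isolated exactly when at most one exponent is divisible by $p$, so we assume $p\nmid k_1\cdots k_n$. The generic fibre is then smooth exactly when $k_0\ne0$ in $K$, which we also assume.

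Write $k_0=p^rm$ with $p\nmid m$; if $p=0$, take $r=0$ and $m=k_0$. Put $d=\operatorname{lcm}(k_0,\dots,k_n)$ and $w_i=d/k_i$. Let $\mathcal R$ be the set of roots of $a_0x^{k_0}+t$. For $1\le e\le r$, fix a primitive $p^e$-th root of unity $\zeta_e$. Define
$$\gamma_0=t,\qquad\gamma_e=-t\,\frac{k_0}{p^e}\,(\zeta_e-1)^{p^e},$$
and choose $\tau_e$ with $\tau_e^d=\gamma_e$. For $c\in\bar K^\times$ and $\sigma\in G$, let $[c]_\sigma\in\bar k^\times$ be the residue of $\sigma(c)/c$.

We define smooth $\bar k$-schemes $T_0,\dots,T_r$ with semilinear $G$-actions.

- $T_0$ is the Fermat variety $\bar a_0y^m+\bar g(z)+1=0$, with
$$\sigma(y,z_i)=\big([\tau_0]_\sigma^{d/m}\,\sigma y,\ [\tau_0]_\sigma^{w_i}\,\sigma z_i\big).$$

- For $e\ge1$, $T_e$ consists of the triples $(\theta,y,z)$ with $\theta\in\mathcal R$ and $y^p-y+\bar g(z)=0$, modulo the relation $(\zeta_e\theta,y,z)\sim(\theta,y+1,z)$. It is a disjoint union of $k_0/p^e$ Artin–Schreier varieties, with
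$$\sigma(\theta,y,z_i)=\big(\sigma\theta,\ [\zeta_e-1]_\sigma\,\sigma y,\ [\tau_e]_\sigma^{w_i}\,\sigma z_i\big).$$
Here $[\zeta_e-1]_\sigma\in\mathbb F_p^\times$ is the mod $p$ cyclotomic character.

The group $A=\prod_{i=0}^n\mu_{k_i}(\bar K)$ acts on the germ by scaling the coordinates. Call a character $\chi=(\chi_0,\dots,\chi_n)$ of $A$ *resonant* if it is trivial on the image of $\mu_d\to A$, $\xi\mapsto(\xi^{w_i})_i$.

**Theorem D.**

1. There are $G$-equivariant isomorphisms
$$V\cong\bigoplus_{e=0}^rH^n_c(T_e,\Lambda),\qquad W\cong\bigoplus_{e=0}^rH^n(T_e,\Lambda),$$
under which $j$ forgets supports.

2. $V$ and $W$ are direct sums of $A$-eigenlines $V_\chi$ and $W_\chi$, one for each $\chi$ with all $\chi_i\ne1$. Let $\sigma\in I$.

   - If $\chi$ is not resonant, then $j:V_\chi\to W_\chi$ is bijective, and $\operatorname{Var}_o(\sigma)=(\sigma-1)j^{-1}$ on $W_\chi$.
   - If $\chi$ is resonant, then $j(V_\chi)=0$, and $\operatorname{Var}_o(\sigma)=\frac{v(t)}d\,t_\ell(\sigma)\,\partial\circ\operatorname{Res}$ on $W_\chi$. The map $\partial\circ\operatorname{Res}:W_\chi\to V_\chi(-1)$, formed for the frame with $\varpi=\tau_0$, is bijective.

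3. Let $k$ be finite, and let $\sigma\in G$ act on $\bar k$ by $c\mapsto c^Q$ with $Q>1$. Put $u_e=[\gamma_e^{1/(Q-1)}]_\sigma$. Then
$$\operatorname{Tr}(\sigma^{-1}\mid H^n_c(T_0))=(-1)^n\sum_{\eta_0,\dots,\eta_n}\ \sum_{\substack{s_i\in\mathbb F_Q^\times\\ s_0+\dots+s_n=-1}}\ \prod_{i=0}^n\eta_i(u_0s_i/\bar a_i).$$
Here the $\eta_i$ run over the nontrivial characters of $\mathbb F_Q^\times$ with $\eta_0^m=1$ and $\eta_i^{k_i}=1$ for $i\ge1$.

   For $e\ge1$, the trace on $H^n_c(T_e)$ is zero unless $\sigma$ fixes $\mu_p(\bar K)$. In that case it equals
$$(-1)^n\sum_\theta\ \sum_{\psi\ne1}\psi(-b_\theta)\prod_{i=1}^n\ \sum_{z\in\mathbb F_Q}\psi\big(\operatorname{Tr}_{\mathbb F_Q/\mathbb F_p}(\bar a_iz^{k_i}/u_e)\big).$$
   Here $\theta$ runs over representatives of the $\sigma$-stable $\mu_{p^e}$-orbits in $\mathcal R$, the integer $b_\theta$ is defined by $\sigma\theta=\zeta_e^{b_\theta}\theta$, and $\psi$ runs over the characters of $\mathbb F_p$.

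*Proof.* **The tree.** At the root take $\varpi=\tau_0$. The tail is $\bar a_0y^{k_0}+\bar g+1=0$, and $y\mapsto y^{k_0/m}$ is a universal homeomorphism from it to $T_0$. If $r=0$, the tail is smooth. Otherwise its children correspond to the $\mu_{p^r}$-orbits in $\mathcal R$.

Continue with the canonical frames of §5. We have $v(1-\zeta_e)=v(p)/(p^{e-1}(p-1))$, and $v(1-\xi)=0$ if the order of $\xi$ is not a power of $p$. So the non-root vertices are exactly the $\mu_{p^e}$-orbits, for $1\le e\le r$. The tree is stable under $A\rtimes G$.

At the orbit of $\theta$, use the coordinate $y$ given by $x_0=\theta\xi$ and $\xi=1+(\zeta_e-1)y$. Then $a_0x_0^{k_0}+t=-t(\xi^{k_0}-1)$. We factor $\xi^{k_0}-1$ into two parts. First,
$$(\zeta_e-1)^{-p^e}(\xi^{p^e}-1)=\prod_{b=0}^{p^e-1}\Big(y-\frac{\zeta_e^b-1}{\zeta_e-1}\Big)\equiv(y^p-y)^{p^{e-1}}\pmod{\bar{\mathfrak m}}.$$
Second, for $\zeta\in\mu_{k_0}\setminus\mu_{p^e}$ we have $v(1-\zeta)<v(\zeta_e-1)$, so $(\xi-\zeta)/(1-\zeta)\equiv1$. The product of these numbers $1-\zeta$ is $k_0/p^e$.

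Now rescale $z_i$ by $\tau_e^{w_i}$ and divide the equation by $\gamma_e$. The tail becomes
$$(y^p-y)^{p^{e-1}}+\bar g(z)=0 .$$
The map $y\mapsto y^{p^{e-1}}$ is a universal homeomorphism from it to a component of $T_e$. Replacing $\theta$ by $\zeta_e\theta$ in the substitution gives the stated identification. Applying $\sigma$ to the substitutions gives the stated Galois actions.

**Part 1.** Every tail is universally homeomorphic to a smooth variety. So at a non-root vertex $\nu$, viewed as a point of its parent's tail, we have $H^n_{\{\nu\}}(\Lambda)=0$. The triangle $\Lambda\to\Psi\to\Phi$ shows that $j_\nu:V_\nu\to W_\nu$ is injective. It is bijective because the two spaces are dual.

For any vertex, with tail $Y$ and set of children $\Sigma$, Theorem A gives exact sequences
$$0\to H^n_c(Y)\to V\to\bigoplus_{\nu\in\Sigma}W_\nu,\qquad0\to H^n(Y)\to W\to\bigoplus_{\nu\in\Sigma}W_\nu .$$
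The right-hand maps have the equivariant sections $\sum\iota_\nu j_\nu^{-1}$ and $j\circ\sum\iota_\nu j_\nu^{-1}$. Induction over the tree proves part 1.

**Part 2.** The space $H^n_c(T_0)$ is the sum, with multiplicity one, of the characters of $\mu_m\times\prod_{i\ge1}\mu_{k_i}$ having all components nontrivial. This is classical; see [Ph] and [Ch, §3.3]. These are the $\chi$ for which $\chi_0$ is trivial on $\mu_{p^r}$.

For one component of $T_e$, the Künneth formula gives
$$H^n_c=\bigoplus_{\psi\ne1}\ \bigotimes_{i=1}^nH^1_c\big(\mathbb A^1,\mathcal L_\psi(\bar a_iz^{k_i})\big).$$
Each factor is the sum of the nontrivial characters of $\mu_{k_i}$ [SGA4½, Sommes trig., §4]. The stabilizer $\mu_{p^e}\subset\mu_{k_0}$ of the component acts through the translations of $y$ by $\mathbb F_p$. Inducing to $\mu_{k_0}$, we get once each $\chi_0$ that is trivial on $\mu_{p^{e-1}}$ but not on $\mu_{p^e}$. This proves the decomposition of $V$, and that of $W$ follows by duality.

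A character occurring in $T_e$ with $e\ge1$ is not resonant. Indeed, $\mu_{p^r}\subset\mu_d$ maps onto $\mu_{p^r}\times1\subset A$. On these lines $j$ is bijective, by the proof of part 1.

It remains to consider the root, where $E=\{f_d+u^d=0\}$. The group $\mu_d$ acts trivially on $D$ and on the cohomology sheaves of $i^*Rh_*\Lambda$. So $H^n_c(Y)\to H^n(Y)$ is bijective on the non-resonant part. The formula for non-resonant $\chi$ now follows from $\operatorname{Var}_o(\sigma)\circ j=\sigma-1$.

The projection $E\to\mathbb P:=\mathbb P(w)$ is finite, and its geometric fibres are the $\mu_d$-orbits. Hence the resonant parts of $V$ and $W$ are $H^n_c(\Omega)$ and $H^n(\Omega)$, where $\Omega=\mathbb P\setminus D$.

The ring $H^*(\mathbb P)$ is generated by the ample class of $D$, which vanishes on $\Omega$. So $H^n(\mathbb P)\to H^n(\Omega)$ is zero. Consequently $j$ vanishes on $H^n_c(\Omega)$, and $\operatorname{Res}$ is injective on $H^n(\Omega)$. The image of $\operatorname{Res}$ is the kernel of the Gysin map $H^{n-1}(D)(-1)\to H^{n+1}(\mathbb P)$.

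Since $H^n(\mathbb P)\to H^n(D)$ is injective, $\partial$ maps $H^{n-1}(D)$ onto $H^n_c(\Omega)$. Its kernel is the image of $H^{n-1}(\mathbb P)$. The composite
$$H^{n-1}(\mathbb P)\to H^{n-1}(D)\to H^{n+1}(\mathbb P)(1)$$
is cup product with a nonzero multiple of the ample class, so it is bijective. Thus $\ker\partial$ and the image of $\operatorname{Res}$ are complementary, and $\partial\circ\operatorname{Res}$ is bijective on the resonant part.

Inertia acts on $T_0$ through $\sigma\mapsto\sigma(\tau_0)/\tau_0\in\mu_d$. So $\sigma$ and $\rho(\sigma)$ act trivially on the resonant parts. Moreover, $H^n(Y)$ maps to zero in $W_\nu$ for every child $\nu$. Formula (3) therefore reduces to the stated one.

**Part 3.** Put $\beta=[\tau_e^{1/(Q-1)}]_\sigma$, so that $\beta^{Q-1}=[\tau_e]_\sigma$ and $\beta^d=u_e$. In the coordinates $z_i'=\beta^{w_i}z_i$, the element $\sigma$ acts by $z'_i\mapsto z_i'^{\,Q}$.

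For $e=0$, also put $y'=\beta^{d/m}y$. Then $u_0\in\mathbb F_Q^\times$, and the fixed points of $\sigma$ are the $\mathbb F_Q$-points of $\bar a_0y'^m+\bar g(z')+u_0=0$. Weil's count of these points [We] gives the first formula.

Now let $e\ge1$. If $\sigma$ acts nontrivially on $\mu_p$, it permutes the nontrivial eigenspaces of $\mu_{p^e}/\mu_{p^{e-1}}$ without fixing any. So its trace is zero.

Otherwise $[\gamma_e]_\sigma=1$, so $u_e\in\mathbb F_Q^\times$. On a stable component, the fixed points are given by
$$z'\in\mathbb F_Q^n,\qquad y^p-y=-\bar g(z')/u_e,\qquad y^Q-y=-b_\theta .$$
For a given $z'$, there are $p$ solutions $y$ if $\operatorname{Tr}_{\mathbb F_Q/\mathbb F_p}(\bar g(z')/u_e)=b_\theta$, and none otherwise. Expand this condition in characters $\psi$. The term $\psi=1$ equals $Q^n$, which is the trace on $H^{2n}_c$. The remaining terms give the second formula. ∎

**Comparison with Chuang's theorem.** Chuang's setting is the case $r=0$ and $\operatorname{char}K=0$. Resonance is his condition $\Lambda_{\boldsymbol\zeta}=1$, and the action of $I$ through $\mu_d$ gives his eigenvalues $\Lambda_{\boldsymbol\zeta}^{v(t)}$.

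The forms $\langle ja,b\rangle$ on $V$ and $\langle\alpha,\operatorname{var}\beta\rangle$ on $W$ are $(-1)^n$-symmetric and $(-1)^{n+1}$-symmetric respectively, and they pair $\chi$ with $\chi^{-1}$. By Theorem D, part 2, they are nondegenerate on the non-resonant and resonant parts respectively. So the constants in [Ch] are obtained by scaling the eigenvectors.
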